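\documentclass[acmsmall,nonacm]{acmart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{mathtools}

\mathchardef\mhyphen="2D
\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\adw}{\mathsf{adw}}
\newcommand{\subw}{\mathsf{subw}}
\newcommand{\subwlift}{\subw^{\mathrm{lift}}}
\newcommand{\oneSub}{\mathbf{1}\mhyphen\mathsf{Sub}}
\newcommand{\oneMod}{\mathbf{1}\mhyphen\mathsf{Mod}}
\newcommand{\rpos}{\mathbb{R}_{\ge 0}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\gauge}{\gamma_H^{\mathsf{Sub}}}
\newcommand{\ratio}{\mathfrak{R}}
\newcommand{\bw}{\mathfrak{B}}
\newcommand{\eex}{\mathsf{ex}}
\newcommand{\bcq}{\mathsf{BCQ}}
\newcommand{\pbcq}{\mathsf{p}\mhyphen\mathsf{BCQ}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Coins and Cuts for Submodular Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

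\begin{abstract}
Submodular width determines which classes of conjunctive queries are fixed-parameter tractable, while bounded generalised hypertree width guarantees polynomial time. Lanzinger recently connected the two measures by proving
\[
\subw(H)\in\Omega\left(\frac{1}{\ratio(H)}\cdot\frac{\ghw(H)}{\log\ghw(H)}\right),
\]
where $\ratio(H)$ is the gauge-routing ratio of the hypergraph $H$. That proof rests on the flow-cut gap for node-capacitated multicommodity flows. We give a short proof, with an explicit constant, that uses only Menger's theorem. As in the cut-matching game, we keep adding disjoint paths across sparse balanced cuts. If this lasts for $r$ rounds, then the final position of a single token predicts three quarters of $r$ fair coins on average, which forces $r\in O(\log\ghw(H))$. The resulting dichotomy for conjunctive query evaluation is recovered in full.
\end{abstract}

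\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\paragraph{Context}
The complexity of evaluating a conjunctive query (CQ) depends on the structure of its hypergraph. Bounded generalised hypertree width ($\ghw$) gives polynomial-time evaluation~\cite{GLS02,AGG07}. Marx~\cite{Marx13} showed that, under the Exponential Time Hypothesis (ETH), bounded submodular width ($\subw$) is the exact condition for fixed-parameter tractability. One always has $\subw(H)\le\ghw(H)$, and on any class where a converse bound holds the two kinds of tractability agree.

Lanzinger~\cite{Lan26a} proved such a converse, extending a qualitative result for degree~2~\cite{Lan22}. The bound loses a logarithm and a factor $\ratio(H)$, the \emph{gauge-routing ratio}, which is constant for hypergraphs with private intersections or bounded edge excess. The proof takes a well-linked set in the line graph~\cite{Reed97} and routes a uniform multicommodity flow on it~\cite{CKS05}. It then turns the flow into a cut function and returns to $\subw$ through a variational formula for a branchwidth parameter. The hard step is imported: the flow exists by the $O(\log k)$ flow-cut gap of Feige, Hajiaghayi, and Lee~\cite{FHL08}, which relies on linear programming duality and metric embeddings.

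A later paper~\cite{Lan26b} bounds fractional hypertree width in terms of adaptive width and either incidence degeneracy or independence number. It also imports its hard step, in this case the rounding theorem for fractional separators of Korchemna et al.~\cite{KLSSX24}, which it combines with a minimax argument.

\paragraph{Contribution}
We prove the bound of~\cite[Lemma~6.2]{Lan26a} from Menger's theorem alone. The original is stated for $\ghw(H)\ge9$ with an unspecified constant. Logarithms are to base~$2$.

\begin{theorem}
\label{thm:main}
Every hypergraph $H$ with $\ghw(H)\ge4$ satisfies
\[
\subw(H)\ge\frac{1}{336\,\ratio(H)}\cdot\frac{\ghw(H)}{\log\ghw(H)}.
\]
\end{theorem}

The argument never needs to route flow between all pairs of terminals. It only needs every balanced cut of the line graph to be crossed by many paths, and this can be arranged greedily: while some balanced cut is crossed by few paths, add disjoint paths across it. To see that this ends quickly, we flip one coin per round and send a token through the rounds \emph{backwards}. In each round the token tries to move to the side of that round's cut named by the coin. It then tends to stay on that side, since few older paths cross the cut. Its final position therefore records most of the coins, and one terminal out of $3k$ can record only $O(\log k)$ of them.

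The greedy process is not new. It is the cut-matching game of Khandekar, Rao, and Vazirani~\cite{KRV09}, played with the strategy of Khandekar, Khot, Orecchia, and Vishnoi~\cite{KKOV07}. The latter bound the number of rounds logarithmically, using the entropy of a random walk along the matchings; see also~\cite{CGLNPS20}. Chekuri and Chuzhoy~\cite{CC13} used the game on well-linked sets in graphs of large treewidth. Our contribution is the observation that this process can replace the flow machinery of~\cite{Lan26a}, together with the token analysis, which replaces the entropy potential by a union bound and one exponential moment. That last step is the familiar limit on classical random access codes (cf.~\cite{ANTV02}).

Theorem~\ref{thm:main} gives the dichotomy of~\cite[Theorem~7.3]{Lan26a}. For this step we cite the same two complexity results as the original, neither of which compares width measures.

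\begin{theorem}[Informal version of Theorem~\ref{thm:complexity}]
Assume ETH. On a recursively enumerable class of hypergraphs with bounded $\ratio$, CQ evaluation is fixed-parameter tractable exactly when it is in polynomial time, and exactly when $\ghw$, or equivalently $\subw$, is bounded.
\end{theorem}

\paragraph{Organization}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:linked} proves two standard facts about tree decompositions, and Section~\ref{sec:coins} contains the token argument. Section~\ref{sec:connect} derives Theorem~\ref{thm:main} and its structural special cases. Section~\ref{sec:lift}, on which Theorem~\ref{thm:main} does not depend, gives short proofs of the factor-$3/2$ approximation and the variational formula of~\cite{Lan26a}. Section~\ref{sec:complexity} proves the dichotomy and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelims}

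\paragraph{Graphs \& Hypergraphs}
Hypergraphs $H=(V,E)$ are finite, and each of their vertices lies in some hyperedge. We write $\deg_H(v)$ for the number of hyperedges containing $v$. The \emph{line graph} $M$ of $H$ has vertex set $E$, with two distinct hyperedges adjacent when they intersect. Graphs may have isolated vertices.

\begin{proposition}[Menger~\cite{Menger27}]
\label{prop:menger}
Let $G$ be a graph, $A_1,A_2\subseteq V(G)$, and $k\ge1$. Either $G$ has $k$ vertex-disjoint $A_1$--$A_2$ paths, or some set of fewer than $k$ vertices meets every $A_1$--$A_2$ path.
\end{proposition}

\paragraph{Tree decompositions}
A \emph{tree decomposition} $(T,B)$ of a graph or hypergraph assigns a \emph{bag} $B(u)$ of vertices to each node $u$ of a tree $T$. Each edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. For $b:2^V\to\rpos$, let $\tau_b(H)$ be the minimum of $\max_u b(B(u))$ over all tree decompositions of $H$. Taking $b(X)$ to be the least number of hyperedges that cover $X$ gives $\ghw(H)$.

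Let $\oneSub(H)$ be the set of monotone submodular $b:2^V\to\rpos$ with $b(\emptyset)=0$ and $b(e)\le1$ for all $e\in E$. Let $\oneMod(H)$ be the set of its modular members. Submodular and adaptive width are
\[
\subw(H):=\sup_{b\in\oneSub(H)}\tau_b(H),
\qquad
\adw(H):=\sup_{b\in\oneMod(H)}\tau_b(H).
\]
Each such $b$ is monotone and subadditive, so $\adw(H)\le\subw(H)\le\ghw(H)$.

\paragraph{Cuts \& Gauges}
The following notions are from~\cite{Lan26a}. The \emph{boundary} $\partial_H(F)$ of $F\subseteq E$ is the set of vertices that lie both in a member of $F$ and in a member of $E\setminus F$. Put $\lambda_b(F):=b(\partial_H(F))$. The \emph{submodular gauge} of $q:2^E\to\rpos$ is
\[
\gauge(q):=\inf\{t\ge0\mid q\le t\lambda_b\text{ pointwise for some }b\in\oneSub(H)\}.
\]
This spells out the definition in~\cite{Lan26a} as the gauge of the downward closure of $\{\lambda_b\mid b\in\oneSub(H)\}$.

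An \emph{edge profile} on a graph $G$ is a map $\alpha:E(G)\to\rpos$. Let $\load(\alpha)$ be the largest total weight of the edges at one vertex. For $F\subseteq V(G)$, let $q_\alpha(F)$ be the total weight of the edges with exactly one end in $F$. The \emph{gauge-routing ratio} of $H$ is
\[
\ratio(H):=\sup_{\alpha\ne0}\frac{\gauge(q_\alpha)}{\load(\alpha)},
\]
where $\alpha$ ranges over edge profiles on $M$. If $M$ has no edges, then $\ghw(H)\le1$ and we set $\ratio(H):=0$.

\section{Linked Sets and Balanced Cuts}
\label{sec:linked}

We first show that large $\ghw$ provides a set of terminals in the line graph, and that every tree decomposition of $H$ splits these terminals fairly evenly at some bag. Both arguments are standard. The first is the recursion of Robertson and Seymour~\cite{RS95}; see also~\cite{Reed97,DJGT99}.

\begin{definition}
Let $G$ be a graph, $k\ge1$, and $U\subseteq V(G)$ with $|U|=3k$. We call $U$ a \emph{linked set of order $k$} if any two disjoint $k$-subsets of $U$ are joined by $k$ vertex-disjoint paths in $G$. A set $F\subseteq V(G)$ is \emph{$U$-balanced} if $k\le|F\cap U|\le2k$.
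\end{definition}

\begin{lemma}
\label{lem:linked}
If $\ghw(H)\ge4k$, then the line graph $M$ has a linked set of order $k$.
\end{lemma}

\begin{proof}
Suppose it has none. We show by induction on $|X|$ that, whenever $W\subseteq X\subseteq V(M)$ and $|W|\le3k$, the graph $M[X]$ has a tree decomposition with all bags smaller than $4k$ and with $W$ inside one bag.

If $|X|\le3k$, a single bag suffices. Otherwise enlarge $W$ within $X$ to size $3k$. As $W$ is not linked, Proposition~\ref{prop:menger} gives disjoint $k$-sets $A_1,A_2\subseteq W$ and a set $Z\subseteq X$ with $|Z|<k$ that meets all $A_1$--$A_2$ paths in $M[X]$. Let $X_1$ consist of $Z$ and the components of $M[X]-Z$ that meet $A_1$. Let $X_2$ consist of $Z$ and the other components. For $i=1,2$ we have $A_{3-i}\cap X_i\subseteq Z$. Hence $X_i\ne X$, and
\[
W_i:=(W\cap X_i)\cup Z\subseteq(W\setminus A_{3-i})\cup Z
\]
has fewer than $3k$ elements. Decompose each $M[X_i]$ by induction, and join the bags containing $W_1$ and $W_2$ to a new bag $W\cup Z$. This is the required decomposition of $M[X]$.

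Now take $X=V(M)$ and replace each bag by the union of the hyperedges in it. The hyperedges containing a vertex $v$ of $H$ are pairwise adjacent in $M$, so their subtrees pairwise intersect and have a connected union. We thus obtain a tree decomposition of $H$ in which every bag is covered by fewer than $4k$ hyperedges, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:balanced}
Let $(T,B)$ be a tree decomposition of $H$, and let $U\subseteq E$ with $|U|=3k$. Then there are a $U$-balanced set $F\subseteq E$ and a node $u$ with $\partial_H(F)\subseteq B(u)$.
\end{lemma}

\begin{proof}
Root $T$ and assign each hyperedge to one node whose bag contains it. Let $u$ be a deepest node whose subtree is assigned at least $k$ members of $U$. Group the hyperedges assigned to this subtree into blocks: one block for the subtree of each child, and a singleton for each hyperedge assigned to $u$. Each block has at most $k$ members of $U$. Collect blocks until their union $F$ first has at least $k$ members of $U$. Then $F$ is $U$-balanced. If $e\in F$ and $e'\notin F$, the path in $T$ between their nodes contains $u$, so $e\cap e'\subseteq B(u)$.
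\end{proof}

\section{Cut Certificates from Coin Flips}
\label{sec:coins}

The next theorem takes the place of the multicommodity flows in~\cite[Section~5]{Lan26a}.

\begin{theorem}
\label{thm:coins}
Let $U$ be a linked set of order $k$ in a graph $G$. Then there is an edge profile $\alpha$ on $G$ such that
\[
\load(\alpha)\le12\log(3k)
\qquad\text{and}\qquad
q_\alpha(F)\ge k/4\quad\text{for every $U$-balanced }F.
\]
\end{theorem}

\begin{proof}
Say that $F$ \emph{splits} a path if it contains exactly one of its two ends. We choose paths in rounds $i=1,2,\dots$, counting a path again each time it is chosen. In round $i$, look for a $U$-balanced set $F_i$ that splits fewer than $k/4$ of the paths chosen so far. If there is none, stop. Otherwise use linkedness to choose a family $\cP_i$ of $k$ vertex-disjoint paths from $U\cap F_i$ to $U\setminus F_i$.

We claim that if $r$ rounds can be completed, then $r\le6\log(3k)$. Given this, the process stops, and we let $\alpha$ count the chosen paths through each edge. Each round adds at most $2$ to the load. Every $U$-balanced $F$ splits at least $k/4$ chosen paths, and each of them has an edge with exactly one end in $F$. So it remains to prove the claim.

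Flip independent fair coins $c_1,\dots,c_r\in\{0,1\}$. A vertex $u\in U$ \emph{agrees with coin $i$} if $\mathbf 1[u\in F_i]=c_i$. Note that exactly one end of each path in $\cP_i$ agrees with coin $i$. Place a token on a uniformly random $u_r\in U$, independent of the coins, and move it for $i=r,r-1,\dots,1$ as follows:
\begin{quote}
if $u_i$ is an end of a path in $\cP_i$, let $u_{i-1}$ be the end of that path that agrees with coin $i$; otherwise let $u_{i-1}:=u_i$.
\end{quote}
The position $u_i$ depends only on $u_r$ and $c_{i+1},\dots,c_r$, so it is independent of $c_i$. A token at an end of a path in $\cP_i$ therefore goes to either end with probability $1/2$. It follows that every $u_i$ is uniform on $U$, and that in step $i$ the token crosses any given path of $\cP_i$ with probability $\frac{2}{3k}\cdot\frac12=\frac1{3k}$.

The final position $u_0$ can disagree with coin $i$ for only two reasons.
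\begin{enumerate}
\item Already $u_{i-1}$ disagrees with coin $i$. Then $u_i$ is one of the $k$ vertices of $U$ that are not ends of paths in $\cP_i$, and $u_i$ disagrees with coin $i$. This has probability $\frac13\cdot\frac12=\frac16$.
\item In some step $j<i$ the token crosses a path of $\cP_j$ that $F_i$ splits. By the choice of $F_i$ there are fewer than $k/4$ such paths in total. This has probability at most $\frac k4\cdot\frac1{3k}=\frac1{12}$.
\end{enumerate}
Writing $N(u)$ for the number of coins with which $u$ agrees, we obtain $\Ex[N(u_0)]\ge3r/4$. On the other hand, a \emph{fixed} $u\in U$ agrees with each coin independently with probability $1/2$, so $\Ex[3^{N(u)}]=2^r$. By convexity,
\[
3^{3r/4}\le\Ex\bigl[3^{N(u_0)}\bigr]\le\sum_{u\in U}\Ex\bigl[3^{N(u)}\bigr]=3k\cdot2^r.
\]
Since $3^9>2^{14}$, the left-hand side is at least $2^{7r/6}$. Hence $2^{r/6}\le3k$, as claimed.
\end{proof}

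\section{From $\ghw$ to $\subw$}
\label{sec:connect}

Theorem~\ref{thm:coins} makes every balanced cut heavy, and Lemma~\ref{lem:balanced} puts the boundary of one such cut inside a bag.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g:=\ghw(H)$ and $k:=\lfloor g/4\rfloor$, so that $k\ge1$ and $3k\le g\le7k$. By Lemma~\ref{lem:linked}, $M$ has a linked set $U$ of order $k$. Take $\alpha$ from Theorem~\ref{thm:coins}. It is nonzero and has load at most $12\log g$.

Let $R>\ratio(H)$. By the definitions of $\ratio$ and $\gauge$, some $b\in\oneSub(H)$ satisfies $q_\alpha\le R\load(\alpha)\,\lambda_b$. Apply Lemma~\ref{lem:balanced} to a tree decomposition attaining $\tau_b(H)$. As $b$ is monotone, the resulting $U$-balanced set $F$ has $\lambda_b(F)\le\tau_b(H)$. Therefore
\begin{equation}
\label{eq:chain}
\frac g{28}\le\frac k4\le q_\alpha(F)\le R\cdot12\log g\cdot\tau_b(H).
\end{equation}
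Now use $\tau_b(H)\le\subw(H)$ and let $R$ decrease to $\ratio(H)$.
\end{proof}

\subsection{Structural Conditions}

For completeness we also derive the concrete bounds on $\ratio(H)$, condensing the arguments of~\cite[Section~6.1 and Appendix~B]{Lan26a}. They show in particular that $\ratio(H)$ is always finite. Assume here that $M$ has an edge.

\begin{definition}[\cite{Lan26a}]
The \emph{edge excess} of $H$ is $\eex(H):=\max_{e\in E}\sum_{v\in e}\max\{\deg_H(v)-2,0\}$. We say that $H$ has \emph{private intersections} if $x\cap y$ contains a vertex of degree~$2$ for every $xy\in E(M)$. An \emph{allocation} $p$ chooses a probability distribution $p_{xy}$ on $x\cap y$ for every $xy\in E(M)$. Put
\[
b_{p,\alpha}(X):=\sum_{xy\in E(M)}\alpha_{xy}\,p_{xy}(X\cap x\cap y),
\qquad
\kappa(H):=\min_p\ \max_{\load(\alpha)\le1}\ \max_{e\in E}\ b_{p,\alpha}(e).
\]
\end{definition}

\begin{proposition}
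\label{prop:kappa}
For every edge profile $\alpha$ on $M$ there is a $b\in\oneMod(H)$ with $q_\alpha\le\kappa(H)\load(\alpha)\,\lambda_b$. Moreover, $\ratio(H)\le\kappa(H)\le\eex(H)+1$, and $\kappa(H)\le1$ if $H$ has private intersections.
\end{proposition}

\begin{proof}
A profile with weight $1$ on a single edge shows that $\kappa(H)\ge1$. By scaling, assume $\load(\alpha)=1$. If $F$ contains exactly one end of $xy$, then $x\cap y\subseteq\partial_H(F)$. Hence $q_\alpha(F)\le b_{p,\alpha}(\partial_H(F))$ for every allocation $p$. For an optimal $p$, the function $b:=b_{p,\alpha}/\kappa(H)$ proves the first statement, and with it $\ratio(H)\le\kappa(H)$.

To bound $\kappa(H)$, concentrate $p_{xy}$ on a vertex $v_{xy}\in x\cap y$ of least degree. Fix $e\in E$ and $\alpha$ of load at most $1$. Then $b_{p,\alpha}(e)$ is the total weight of the edges $xy$ with $v_{xy}\in e$. The edges of $M$ at $e$ contribute at most $1$. Any other contributing edge has $\deg_H(v_{xy})\ge3$, which is impossible under private intersections. In general, fix $v\in e$ of degree $d\ge3$. The other edges with $v_{xy}=v$ have both ends among the $d-1$ hyperedges besides $e$ that contain $v$. Their weight is thus at most $(d-1)/2\le d-2$. Summing over $v$ gives $b_{p,\alpha}(e)\le1+\eex(H)$.
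\end{proof}

\begin{corollary}
If $\ghw(H)\ge4$, then
\[
\subw(H)\ge\adw(H)\ge\frac{1}{336\,\kappa(H)}\cdot\frac{\ghw(H)}{\log\ghw(H)}.
\]
Here $\kappa(H)$ may be replaced by $\eex(H)+1$, and by $1$ if $H$ has private intersections.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:kappa}, the chain~\eqref{eq:chain} holds with $R=\kappa(H)$ and a modular $b$.
\end{proof}

\section{Lifted Width}
\label{sec:lift}

The dichotomy in~\cite{Lan26a} also mentions lifted submodular width, so we include the two facts proved there about this parameter (Corollary~3.5 and Theorem~4.7). The first proof shortens the original, which follows the classical comparison of branchwidth and treewidth~\cite{RS91}. The second needs neither convexity nor compactness.

A \emph{branch decomposition} of $H$ is a tree of maximum degree at most $3$ whose leaves are identified with the members of $E$. Each tree edge $f$ divides $E$ into two sides; let $X_f$ be either one. Let $\mathcal S(H)$ be the set of $q:2^E\to\rpos$ with $q(F)=q(E\setminus F)$ for all $F$. For such $q$, let $\bw_H(q)$ be the minimum of $\max_fq(X_f)$ over all branch decompositions, and $0$ if $|E|\le1$. Finally, $\subwlift(H):=\sup_{b\in\oneSub(H)}\bw_H(\lambda_b)$.

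\begin{theorem}
\label{thm:lift}
Every hypergraph $H$ satisfies
\[
\subwlift(H)\le\subw(H)\le\max\Bigl\{1,\frac32\subwlift(H)\Bigr\}
\qquad\text{and}\qquad
\subwlift(H)=\sup_{q\in\mathcal S(H)}\frac{\bw_H(q)}{\gauge(q)},
\]
where $0/0$ and $a/\infty$ are read as $0$.
\end{theorem}

\begin{proof}
The case $|E|\le1$ is trivial, so let $|E|\ge2$ and fix $b\in\oneSub(H)$.

Take a tree decomposition attaining $\tau_b(H)$. For each $e\in E$, attach a new leaf with bag $e$ to a node whose bag contains $e$. Then replace each node of degree above $3$ by a path of copies, so that all degrees are at most $3$. The subtree spanned by the new leaves is a branch decomposition, and $\partial_H(X_f)$ lies in the bags at both ends of $f$. Hence $\bw_H(\lambda_b)\le\tau_b(H)$.

Conversely, take a branch decomposition attaining $\bw_H(\lambda_b)$ and suppress its nodes of degree~$2$. Put each $v\in V$ in the bags of the subtree spanned by the leaves $e$ with $v\in e$. This gives a tree decomposition whose leaf bags are hyperedges and so have $b$-value at most $1$. At an inner node $u$, let $S_1,S_2,S_3$ be the boundaries belonging to the three incident tree edges. They are subsets of $B(u)$, and each vertex of $B(u)$ lies in at least two of them. So $S_1\cup S_2=B(u)=(S_1\cap S_2)\cup S_3$, and submodularity gives
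\[
3\,\bw_H(\lambda_b)\ge b(S_1)+b(S_2)+b(S_3)\ge b(B(u))+b(S_1\cap S_2)+b(S_3)\ge2\,b(B(u)).
\]
Taking suprema over $b$ proves both inequalities.

For the formula, $q\le t\lambda_b$ implies $\bw_H(q)\le t\,\bw_H(\lambda_b)\le t\,\subwlift(H)$. Thus $\bw_H(q)\le\gauge(q)\subwlift(H)$ whenever $\gauge(q)$ is finite, and every ratio is at most $\subwlift(H)$. Since $\gauge(\lambda_b)\le1$, the ratio for $q=\lambda_b$ is at least $\bw_H(\lambda_b)$.
\end{proof}

\section{Complexity Consequences}
\label{sec:complexity}

For a class $\cH$ of hypergraphs, $\bcq(\cH)$ asks whether a given CQ with hypergraph in $\cH$ has an answer over a given database. The problem $\pbcq(\cH)$ is its parameterisation by the query. For a hypergraph parameter $f$, put $f(\cH):=\sup_{H\in\cH}f(H)$.

\begin{proposition}[\cite{GLS02,AGG07}]
\label{prop:ptime}
If $\ghw(\cH)<\infty$, then $\bcq(\cH)\in\mathsf{PTIME}$.
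\end{proposition}

\begin{proposition}[Marx~\cite{Marx13}]
\label{prop:marx}
Assume ETH. If $\cH$ is recursively enumerable and $\pbcq(\cH)\in\mathsf{FPT}$, then $\subw(\cH)<\infty$.
\end{proposition}

\begin{theorem}
\label{thm:complexity}
Assume ETH. For every recursively enumerable class $\cH$ with $\ratio(\cH)<\infty$, these statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\ghw(\cH)<\infty$;
\item $\subw(\cH)<\infty$;
\item $\subwlift(\cH)<\infty$;
\item $\pbcq(\cH)\in\mathsf{FPT}$;
\item $\bcq(\cH)\in\mathsf{PTIME}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (ii), Theorem~\ref{thm:main} bounds $\ghw(H)/\log\ghw(H)$ over all $H\in\cH$ with $\ghw(H)\ge4$, which gives (i). Proposition~\ref{prop:ptime} leads from (i) to (v), and (v) implies (iv). Proposition~\ref{prop:marx} leads from (iv) back to (ii). Theorem~\ref{thm:lift} shows that (ii) and (iii) are equivalent.
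\end{proof}

The equivalence of (i)--(iii) is unconditional, and ETH enters only through Proposition~\ref{prop:marx}. The preprint~\cite{Lan26b} reports a possible recent refutation of ETH, and its Theorem~1.4 gives the conclusion of Proposition~\ref{prop:marx} under $\mathsf{FPT}\ne\mathsf{W}[1]$. With that result in its place, Theorem~\ref{thm:complexity} holds under $\mathsf{FPT}\ne\mathsf{W}[1]$ by the same proof.

\section{Conclusion \& Outlook}
\label{sec:conclusion}

The lower bound on submodular width in terms of $\ghw$ follows from Menger's theorem, two standard facts about tree decompositions, and the observation that one terminal cannot record many coin flips. The edge profile behind the bound is an integral one, namely the sum of $O(\log\ghw(H))$ families of disjoint paths. We have not optimised the constant.

The token argument uses only the ends of the chosen paths. It would be interesting to run it with paths in the hypergraph itself, subject to capacities on hyperedges, and to see whether this also simplifies the bounds on fractional hypertree width in~\cite{Lan26b}.

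\end{document}
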